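# Real zeros of multiset Schett polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Ma conjectured that the polynomials $\hat S_{M,i}(t)$, which extend the Taylor coefficients of the Jacobi elliptic functions to an arbitrary multiset $M$, have only real zeros. We prove this for plane trees, increasing trees and a family interpolating between them, in the stronger form of stability in three variables. For every multiset we prove real-rootedness of $\sum_i\hat S_{M,i}$ and of each summand in a natural refinement of $\hat S_{M,i}$. For every multiset we also prove stability of a Jacobian-weighted version of the Schett polynomial. This last result rests on a new zero-location theorem for products of Hermite-type differential operators with parameters of arbitrary signs. The conjecture itself, for general $M$, is not settled here.

## 1. Introduction

Let $M=\{1^{k_1},\dots,n^{k_n}\}$ and $N=k_1+\dots+k_n$. A *weakly increasing tree* on $M$ is a plane tree labelled by $M\cup\{0\}$, with labels weakly increasing away from the root and from left to right among siblings. These are the increasing trees when all $k_j=1$, and the plane trees when $n=1$.

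The degree of a node is its number of children. Let $\mathrm{odd}(T)$ count the nodes of odd degree. Let $\mathrm{ee}(T)$ and $\mathrm{oe}(T)$ count the nodes of even degree on even and on odd levels. The *multiset Schett polynomial* of Lin and Ma [LM] is
$$S_M(x,y,z)=\sum_T x^{\mathrm{ee}(T)}y^{\mathrm{oe}(T)}z^{\mathrm{odd}(T)} .$$
The exponents have the parities of $N+1,N,N$. So $S_M$ equals $x\,\hat S_M(x^2,y^2,z^2)$ or $yz\,\hat S_M(x^2,y^2,z^2)$ for a homogeneous polynomial $\hat S_M(p,q,r)$. Put $\hat S_{M,i}(t)=[p^i]\hat S_M(p,t,1)$.

**Conjecture** (Lin–Ma). Every $\hat S_{M,i}(t)$ has only real zeros.

### Previous results

Lin and Ma proved that $\hat S_{M,i}$ is $\gamma$-positive. They checked the conjecture for plane trees and increasing trees with at most ten nodes. For $M=\{1,\dots,n\}$, Deb and Sokal [DS] proved coefficientwise Hankel-total positivity of the even and odd subsequences of Schett polynomials.

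Two neighbouring real-rootedness theorems are recent. Zhang and Zhao [ZZ] treated the leaf enumerator of weakly increasing trees for every $M$. Deb [D] treated two-variable relatives of the classical Schett polynomials. To my knowledge, the Lin–Ma conjecture has remained open even for plane trees.

### New results

A polynomial is *stable* if it does not vanish when all its variables lie in the open upper half-plane.

**Theorem 1.** If $M=\{1^k,2,3,\dots,n\}$ with $k,n\ge1$, then $\hat S_M(p,q,r)$ is stable. In particular, the conjecture holds for these $M$ and all $i$.

This covers both families tested by Lin and Ma. The step that adds a non-repeated letter is routine, and the substance is the case of plane trees. The next three theorems hold for **every** multiset.

**Theorem 2.** The polynomials
$$\sum_i\hat S_{M,i}(t)=\sum_Tt^{\lfloor \mathrm{oe}(T)/2\rfloor}\qquad\text{and}\qquad\sum_i\hat S_{M,i}(1)\,t^i=\sum_Tt^{\lfloor \mathrm{ee}(T)/2\rfloor}$$
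have only real zeros.

By the symmetry theorem of [LM], the same holds for the statistic $\mathrm{odd}$.

Let $T_j$ denote the subtree of $T$ formed by the nodes with labels at most $j$.

**Theorem 3.** Let $I\subseteq\{1,\dots,n\}$ contain $n$, and let it contain $j-1$ and $j$ whenever $j\ge2$ and $k_j\ge2$. Prescribe the values $\mathrm{ee}(T_j)$ for $j\in I$. Then $\sum t^{\lfloor\mathrm{oe}(T)/2\rfloor}$, summed over the trees with these values, is zero or has only real zeros.

The conjecture is the same assertion for $I=\{n\}$.

For the next theorem, define $X,Y,Z\in\mathbb Z[x,y,z][[t]]$ by
$$X=x+tYZ,\qquad Y=y+tXZ,\qquad Z=z+tXY. \tag{1}$$
This is a backward Euler step for the system $\dot x=yz$, $\dot y=xz$, $\dot z=xy$, which governs the Jacobi elliptic functions. Define
$$D_kf=[t^k]\,f(X,Y,Z),\qquad \tilde D_kf=[t^k]\,f(X,Y,Z)\det\frac{\partial(X,Y,Z)}{\partial(x,y,z)} .$$
We show below that $S_M=D_{k_n}\cdots D_{k_1}x$. Put $\tilde S_M=\tilde D_{k_n}\cdots\tilde D_{k_1}x$. Thus $S_M$ comes from pulling back the function $x$, and $\tilde S_M$ from pulling back the form $x\,dx\wedge dy\wedge dz$. Since $\tilde D_1=D_1$, both reduce to the classical Schett polynomial when $M$ is a set.

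**Theorem 4.** The polynomial $\tilde S_M$ equals $xF(x^2,y^2,z^2)$ or $yzF(x^2,y^2,z^2)$ with $F$ stable. Hence the analogue of the conjecture holds for $\tilde S_M$, for all $M$ and $i$.

The main ingredient is a statement in one variable. With $\partial=d/dx$, define the operator
$$H_{k,w}=\sum_{j=0}^k\binom kj w^j\,\partial^{\,j}x^{k-j},$$
in which multiplication by $x^{k-j}$ acts first.

**Theorem 5.** For all $k_1,\dots,k_n\ge1$ and all real $w_1,\dots,w_n$, every zero of the polynomial $H_{k_n,w_n}\cdots H_{k_1,w_1}1$ is real or purely imaginary.

## 2. Preliminaries

**Lemma 6.** $S_M=D_{k_n}\cdots D_{k_1}x$.

*Proof.* This is a symmetric form of the substitution in [LM, §3.2]. A tree on $M\cup\{(n+1)^k\}$ arises uniquely from a tree on $M$ by appending, at each node, a sequence of plane trees labelled $n+1$.

Let $t$ mark the new nodes. Let $X,Y,Z_0,Z_1$ be the total weight of an old node together with everything appended to it, when the old node has, respectively:

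- even degree and even level;
- even degree and odd level;
- odd degree and even level;
- odd degree and odd level.

Splitting off the first appended child gives
$$X=x+tYZ_0,\quad Z_0=z+tYX,\quad Y=y+tXZ_1,\quad Z_1=z+tXY.$$
So $Z_0=Z_1$, and we recover (1). ∎

We use the following standard facts; see [W] for the first three and [G] for the last.

- **(S1)** Products of stable polynomials are stable. Differentiating, or setting a variable equal to $0$, gives a stable polynomial or zero. Hence so does extracting the coefficient of a power of a variable.
- **(S2)** If $F$ is stable, then $\operatorname{Im}(\partial_jF/F)\le0$ when all variables lie in the upper half-plane.
- **(S3)** (Grace–Walsh–Szegő.) If $\sum_{j=0}^k\binom kjw^jF_j$ is stable and the $F_j$ do not involve $w$, then $\sum_je_j(v_1,\dots,v_k)F_j$ is stable. Here $e_j$ is the elementary symmetric polynomial.
- **(S4)** (Gårding.) Let $F$ be real and homogeneous. Suppose $F(e)\neq0$ and $\tau\mapsto F(v+\tau e)$ is real-rooted for all real $v$. Then the same holds for every $e'$ in the connected component of $e$ in the real set $\{F\ne0\}$. If this component contains the open positive orthant, $F$ is stable.

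Call a real homogeneous polynomial *square-stable* if it equals $xF(x^2,y^2,z^2)$ or $yzF(x^2,y^2,z^2)$ with $F$ stable. Call a binary form $G(y,z)$ *Hurwitz* if it does not vanish when $\operatorname{Re}(y\bar z)>0$.

The ratios of two points of the upper half-plane fill $\mathbb C\setminus(-\infty,0]$, and so do the squares of points of the right half-plane. Therefore, for a nonzero form $G=(yz)^\epsilon\hat G(y^2,z^2)$ with $\epsilon\in\{0,1\}$,
$$\hat G\text{ is stable}\iff\text{all zeros of }\hat G(t,1)\text{ lie in }(-\infty,0]\iff G\text{ is Hurwitz}. \tag{2}$$
By (S1) and (2), the stability assertions of Theorems 1 and 4 imply their assertions about real zeros.

## 3. Proof of Theorem 5

As in Christoffel–Darboux arguments, we work with $f(x)f(y)$ and eventually put $y=\bar x$. For operators $P,Q$ on $\mathbb R[x]$, let $P\otimes Q$ act on $\mathbb R[x,y]$ by $P$ in $x$ and by $Q$ in $y$. Write
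$$\mathbf P=P\otimes P,\qquad P\wedge Q=P\otimes Q-Q\otimes P .$$
In particular, $\mathbf x=xy$ and $\boldsymbol\partial=\partial_x\partial_y$. The proof uses three operators:
$$R=x^2-y^2,\qquad J=x\partial_y-y\partial_x,\qquad \Delta=\partial_y^2-\partial_x^2 .$$
Direct calculation gives
$$\Delta\mathbf x=\mathbf x\Delta+2J,\qquad \Delta\boldsymbol\partial=\boldsymbol\partial\Delta,\qquad \mathbf xR=R\mathbf x,\qquad \boldsymbol\partial R=R\boldsymbol\partial+2J, \tag{3}$$
$$(x\partial_x+y\partial_y-1)\,J=\mathbf x\Delta+R\boldsymbol\partial . \tag{4}$$

The next lemma is the heart of the proof: its coefficients are nonnegative whatever the sign of $w$.

**Lemma 7.** Fix $w\in\mathbb R$. Write $H_k=H_{k,w}$, with $H_{-1}=0$, and put $\Theta=\mathbf H_{k-2}R+w^2\Delta\mathbf H_{k-2}$. For $k\ge1$,
$$\Delta\mathbf H_k=\mathbf H_k\Delta+2k\,\mathbf H_{k-1}J+k(k-1)\,\Theta, \tag{5}$$
$$\mathbf H_kR=R\mathbf H_k+2kw^2J\mathbf H_{k-1}+k(k-1)w^2\,\Theta. \tag{6}$$

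*Proof.* From $\sum_kH_ku^k/k!=e^{uw\partial}e^{ux}$ we get
$$H_k=H_{k-1}x+w\partial H_{k-1},\qquad \partial H_k=H_k\partial+kH_{k-1},\qquad H_kx=xH_k+kwH_{k-1}. \tag{7}$$
Hence
$$H_k-(k-1)wH_{k-2}=H_{k-1}(x+w\partial)=(x+w\partial)H_{k-1}. \tag{8}$$

For $k\ge2$, two applications of the first relation in (7) give
$$H_k-2w\partial H_{k-1}=2H_{k-1}x-H_k=H_{k-2}x^2-w^2\partial^2H_{k-2}=:C .$$
Clearly $C\wedge H_{k-2}=\Theta$. By (7), both $H_k-2wH_{k-1}\partial$ and $2xH_{k-1}-H_k$ differ from $C$ by a scalar multiple of $H_{k-2}$. Therefore
$$(H_k-2wH_{k-1}\partial)\wedge H_{k-2}=(2xH_{k-1}-H_k)\wedge H_{k-2}=\Theta. \tag{9}$$
This holds trivially for $k=1$.

Using (7) and then (8),
$$\begin{aligned}
\Delta\mathbf H_k-\mathbf H_k\Delta&=H_k\wedge\bigl(2kH_{k-1}\partial+k(k-1)H_{k-2}\bigr)\\
&=2k\,\mathbf H_{k-1}J+k(k-1)\,(H_k-2wH_{k-1}\partial)\wedge H_{k-2},\\[4pt]
\mathbf H_kR-R\mathbf H_k&=\bigl(2kw\,xH_{k-1}+k(k-1)w^2H_{k-2}\bigr)\wedge H_k\\
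&=2kw^2J\mathbf H_{k-1}+k(k-1)w^2\,(2xH_{k-1}-H_k)\wedge H_{k-2}.
\end{aligned}$$
Now apply (9). ∎

A *word* is a string of the letters $x$, $\partial$ and $H_{k,w}$ (with $k\ge1$ and $w\in\mathbb R$), read as a product of operators. Its *weight* is the sum of the indices $k$ of its letters $H_{k,w}$. We regard $x$ and $H_{1,0}$ as different letters.

A *marked word* is a string $ALB$, where $A$ and $B$ are words and $L\in\{R,J,\Delta\}$. Its weight is that of $AB$, and its *value* is $\mathbf AL\mathbf B1\in\mathbb R[x,y]$.

Call $K\in\mathbb R[x,y]$ *positive* if $\operatorname{Im}K(\xi,\bar\xi)\ge0$ for all $\xi$ in the open first quadrant.

**Proposition 8.** Every marked word has a positive value.

*Proof.* We induct on the weight, so assume the claim for all smaller weights.

*Step 1.* In $\mathbf A\Delta\mathbf B1$, move $\Delta$ to the right using (3) and (5), until it annihilates $1$. The extra terms from (5) have smaller weight and nonnegative coefficients, so they are positive. Thus $\mathbf A\Delta\mathbf B1$ is a positive polynomial plus twice a sum of values of marked words. These marked words are obtained from $AB$ by replacing one letter $x$ of $B$ with $J$.

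*Step 2.* In $\mathbf AR\mathbf B1$, move $R$ to the left using (3) and (6). When it reaches the end, we have $(x^2-y^2)f(x)f(y)$ with $f=AB1$. This is positive, since its value at $(\xi,\bar\xi)$ is $2i\operatorname{Im}(\xi^2)|f(\xi)|^2$. Thus $\mathbf AR\mathbf B1$ is also a positive polynomial plus twice a sum of values of marked words. These are obtained from $AB$ by replacing one letter $\partial$ of $A$ with $J$.

*Step 3.* By Steps 1 and 2, it suffices to treat marked words $AJB$ of the given weight. Number the positions in such a string $1,\dots,\ell$ from the left, and put
$$\pi=\sum_{\text{letters }x}\text{position}+\sum_{\text{letters }\partial}(\ell-\text{position})\ \ge0 .$$
We use a second induction, on $\pi$.

The polynomial $f=B1$ is even or odd. So all homogeneous components of $f(x)f(y)$ have even degree. The operators $J$ and $\mathbf x\Delta+R\boldsymbol\partial$ preserve degree and annihilate constants. Since $\int_0^1u^{m-2}\,du=1/(m-1)$ for $m\ge2$, identity (4) gives
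$$J\mathbf B1=\int_0^1(\mathbf x\Delta+R\boldsymbol\partial)\bigl(f(ux)f(uy)\bigr)\,\frac{du}{u^2}.$$

Let $B_u$ be the word obtained from $B$ by replacing each $w$ with $w/u^2$. Then $f(ux)$ is a positive multiple of $B_u1$. So it suffices to show that $\mathbf A\,\mathbf x\,\Delta\,\mathbf B_u1$ and $\mathbf A\,R\,\boldsymbol\partial\,\mathbf B_u1$ are positive for $0<u\le1$.

Apply Steps 1 and 2 to these two expressions. Apart from positive terms, we obtain values of marked words that arise from $AJB_u$ in one of two ways:

- $J$ is interchanged with a letter $x$ on its right;
- $J$ is interchanged with a letter $\partial$ on its left.

Either interchange preserves the weight and decreases $\pi$. This completes both inductions. ∎

*Proof of Theorem 5.* Let $f=H_{k_n,w_n}\cdots H_{k_1,w_1}1$, which is monic. By Proposition 8, $J\bigl(f(x)f(y)\bigr)$ is positive. This says that $\operatorname{Im}\bigl(\xi f(\xi)\overline{f'(\xi)}\bigr)\ge0$ in the open first quadrant. Hence
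$$\operatorname{Im}\frac{f'(\xi)}{\xi f(\xi)}\le0$$
at every point of that quadrant where $f(\xi)\ne0$.

A zero of $f$ in the quadrant would be a pole of this quotient, and near a pole the imaginary part takes both signs. So there is no such zero. Since $f$ is real and is even or odd, it has no zero in any open quadrant. ∎

## 4. Proof of Theorem 4

We use the Lagrange–Good formula in its differential form; see [Ge]. If $\mathsf X=\mathsf x+t\,\mathsf g(\mathsf X)$ for a polynomial map $\mathsf g$, then
$$f(\mathsf X)\det\frac{\partial\mathsf X}{\partial\mathsf x}=\sum_{\nu}\frac{t^{|\nu|}}{\nu!}\,\partial^\nu(\mathsf g^\nu f),$$
where $\nu$ runs over multi-indices. For the system (1) this gives
$$\tilde D_kf=\sum_{\alpha+\beta+\gamma=k}\frac{1}{\alpha!\,\beta!\,\gamma!}\,\partial_x^\alpha\partial_y^\beta\partial_z^\gamma\bigl(x^{k-\alpha}y^{k-\beta}z^{k-\gamma}f\bigr). \tag{10}$$

For $a\in\{0,1\}$ and $\alpha=(\alpha_1,\dots,\alpha_n)$ with $0\le\alpha_j\le k_j$, put
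$$g_{a,\alpha}(x)=\partial^{\alpha_n}x^{k_n-\alpha_n}\cdots\partial^{\alpha_1}x^{k_1-\alpha_1}x^a .$$
This is a nonnegative multiple of $x^{N+a-2|\alpha|}$. Therefore
$$H_{k_n,w_n}\cdots H_{k_1,w_1}x^a=\sum_\alpha g_{a,\alpha}(x)\prod_j\binom{k_j}{\alpha_j}w_j^{\alpha_j}=x^{\epsilon}\,h_a(x^2,w_1,\dots,w_n),$$
where $\epsilon\in\{0,1\}$ has the parity of $N+a$. The polynomial $h_a(p,w)$ is homogeneous, is monic in $p$, and has nonnegative coefficients.

Since $x=H_{1,0}1$, Theorem 5 shows that $h_a$ is real-rooted in $p$ for all real $w$. It is positive at $e=(1,0,\dots,0)$ and on the open positive orthant. By (S4), it is stable.

Partition $\{1,\dots,N\}$ into blocks of sizes $k_1,\dots,k_n$. For a subset $A$, let $\alpha(A)$ list the sizes of its intersections with the blocks. Put
$$G_a(x;v)=\sum_{A\subseteq\{1,\dots,N\}}g_{a,\alpha(A)}(x)\prod_{l\in A}v_l .$$
By (S3), $G_a$ is $x^\epsilon$ times a stable polynomial in $x^2,v_1,\dots,v_N$.

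The coefficient of $v_1\cdots v_N$ in $G_1(x;v)G_0(y;v)G_0(z;v)$ is a sum over ordered partitions of $\{1,\dots,N\}$ into three possibly empty sets. By (10), it equals $k_1!\cdots k_n!\,\tilde S_M$. So (S1) shows that $\tilde S_M$ is square-stable or zero.

Finally, the Jacobian equals $\bigl(1-t^2(X^2+Y^2+Z^2)-2t^3XYZ\bigr)^{-1}$. Hence $\tilde S_M\ge S_M$ coefficientwise, and $\tilde S_M\ne0$. ∎

## 5. Proof of Theorem 1

Let $\lambda(x,s)=x+O(s)$ be the power series in $s$ satisfying $\lambda^2=x\lambda+s$. Let $\mu=-s/\lambda$ be the other root.

Put $s=tXYZ$. Multiplying the equations (1) by $X$, $Y$ and $Z$ respectively gives
$$X=\lambda(x,s),\qquad Y=\lambda(y,s),\qquad Z=\lambda(z,s).$$
Ordinary Lagrange inversion, applied to $s=tXYZ$, yields
$$D_kx=\frac1k[s^{k-1}]\,(XYZ)^k\,\partial_sX .$$

We have $\partial_s\lambda=1/(\lambda-\mu)$ and $\mu^k=O(s^k)$. Therefore
$$S_{\{1^k\}}=\frac1k[s^{k-1}]\,U_k(x,s)\,V_k(y,s)\,V_k(z,s),\qquad U_k=\frac{\lambda^k-\mu^k}{\lambda-\mu},\quad V_k=\lambda^k+\mu^k. \tag{11}$$

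Factor $U_k$ and $V_k$ over roots of unity. Each is a product of at most one factor $\lambda+\mu=x$ and of factors
$$(\lambda-e^{i\theta}\mu)(\lambda-e^{-i\theta}\mu)=x^2+(2+2\cos\theta)s,\qquad 0<\theta<\pi .$$
So the product in (11) is $x$ or $yz$ times a stable polynomial in $x^2,y^2,z^2,s$. By (S1), $S_{\{1^k\}}$ is square-stable.

It remains to show that $D_1=yz\partial_x+xz\partial_y+xy\partial_z$ preserves square-stability. Put $(p,q,r)=(x^2,y^2,z^2)$ and $\delta=\partial_p+\partial_q+\partial_r$. Then
$$D_1(xF)=yz\cdot pF\Bigl(\frac1p+\frac{2\,\delta F}F\Bigr),\qquad D_1(yzF)=x\cdot qrF\Bigl(\frac1q+\frac1r+\frac{2\,\delta F}F\Bigr).$$
Suppose $F$ is stable and $p,q,r$ lie in the upper half-plane. By (S2), both brackets have negative imaginary part, so they do not vanish. ∎

## 6. Proofs of Theorems 2 and 3

We use repeatedly the identity
$$\operatorname{Re}\bigl[(z+cy)\overline{(y+cz)}\bigr]=(1+|c|^2)\operatorname{Re}(y\bar z)+(|y|^2+|z|^2)\operatorname{Re}c. \tag{12}$$

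### Two nonvanishing lemmas

**Lemma 9.** Let $g(\zeta)$ be a complex polynomial of degree $d\ge1$ with no zero in $\operatorname{Re}\zeta\ge0$, and let $2e>d$. Then every Taylor coefficient at $0$ of $g(\zeta)/(1-\zeta^2)^e$ is nonzero.

*Proof.* Call a binary form *strict* if it does not vanish at any $(y,z)\ne(0,0)$ with $\operatorname{Re}(y\bar z)\ge0$. The strict forms of degree $d$ are the nonzero multiples of products $\prod_{l=1}^d(y+c_lz)$ with $\operatorname{Re}c_l>0$.

Let $\Omega=z\partial_y+y\partial_z$. For a strict form $G$ of degree $d$, (12) shows that
$$\frac{\Omega G}{G}=\sum_l\frac{z+c_ly}{y+c_lz}$$
has positive real part at all such points. So $\Omega-i\tau$ preserves strictness for every real $\tau$.

Put $\nu=2e-d>0$, and define the Meixner–Pollaczek polynomials $P_j$ by
$$\sum_jP_j(\omega)\zeta^j=(1+\zeta)^{(\omega-\nu)/2}(1-\zeta)^{-(\omega+\nu)/2}.$$
They satisfy $P_0=1$, $P_1=\omega$ and $(j+1)P_{j+1}=\omega P_j+(\nu+j-1)P_{j-1}$. Hence the $i^{-j}P_j(i\tau)$ are orthogonal polynomials in $\tau$, and all zeros of $P_j$ are purely imaginary. It follows that $P_j(\Omega)$ preserves strictness.

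For every form $G$ of degree $d$,
$$(1-\zeta^2)^{-e}\,G(y+\zeta z,\,z+\zeta y)=\sum_j\zeta^j\,P_j(\Omega)G .$$
To see this, check it on the basis $(y+z)^a(y-z)^{d-a}$, where $\Omega$ acts as the scalar $2a-d$. Now take the strict form $G=y^dg(z/y)$ and evaluate at $(y,z)=(1,0)$. ∎

Put $\phi_c(\zeta)=(1+c\zeta)/(1-\zeta^2)$.

**Lemma 10.** Let $m\ge1$ and $\operatorname{Re}c_l>0$ for $1\le l\le m$. Let $\kappa_0,\dots,\kappa_m\ge0$ satisfy $\kappa_1+\dots+\kappa_m>\kappa_0$. Put $\varepsilon=1$ if $\kappa_0>0$, and $\varepsilon=0$ otherwise. Then the coefficient of $\zeta^j$ in
$$\Psi=\Bigl(\prod_{l=1}^m\phi_{c_l}\Bigr)\Bigl(\frac{\kappa_0}\zeta+\sum_{l=1}^m\kappa_l\frac{\phi_{c_l}'}{\phi_{c_l}}\Bigr)$$
is nonzero exactly when $j\ge-\varepsilon$.

*Proof.* The second factor of $\Psi$ equals $\rho(\zeta)/(1-\zeta^2)$, where
$$\rho(\zeta)=\frac{\kappa_0}\zeta+\Bigl(\sum_{l\ge1}\kappa_l-\kappa_0\Bigr)\zeta+\sum_{l\ge1}\kappa_l\frac{\zeta+c_l}{1+c_l\zeta}.$$
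By (12), $\operatorname{Re}\rho>0$ on $\operatorname{Re}\zeta\ge0$, apart from the simple pole at $0$ when $\varepsilon=1$.

Thus $g=\zeta^\varepsilon\rho\prod_l(1+c_l\zeta)$ is a polynomial with no zero in $\operatorname{Re}\zeta\ge0$. Its degree is $m+1+\varepsilon<2(m+1)$. Since $\zeta^\varepsilon\Psi=g/(1-\zeta^2)^{m+1}$, Lemma 9 applies. ∎

The lemma will be applied as follows. Suppose
$$Y=y+\zeta Z,\qquad Z=z+\zeta Y,\qquad \operatorname{Re}(y\bar z)>0 .$$
For a linear form $\ell$ with $\ell(y,z)\neq0$, solving these equations gives
$$\ell(Y,Z)=\ell(y,z)\,\phi_c(\zeta),\qquad c=\frac{\ell(z,y)}{\ell(y,z)}. \tag{13}$$
Up to scalars, the linear factors of a Hurwitz form are $z$ and $y+bz$ with $\operatorname{Re}b\ge0$. For each of them $\operatorname{Re}c>0$, by (12).

### Proof of Theorem 2

Set $z=x$. Then $Z=X$ by the symmetry of (1), so $D_k$ induces an operator on binary forms $G(x,y)$. With $\zeta=tX$, system (1) becomes $X=x+\zeta Y$ and $Y=y+\zeta X$. Lagrange inversion gives
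$$D_kG=\frac1k[\zeta^{k-1}]\,X^k\,\partial_\zeta G(X,Y).$$

Suppose $G$ is Hurwitz of positive degree and $\operatorname{Re}(x\bar y)>0$. Apply (13) to the linear factors of $X^kG(X,Y)$. We are then in the situation of Lemma 10, with $\kappa_0=0$, with $\kappa_l=0$ for the $k$ factors $X$, and with $\kappa_l=1$ for the factors of $G$. So $D_kG$ does not vanish at $(x,y)$; that is, $D_kG$ is Hurwitz.

Starting from $G=x$, we find that $S_M(x,y,x)$ is Hurwitz. Now $S_M(1,y,1)=y^\epsilon\sum_i\hat S_{M,i}(y^2)$ with $\epsilon\in\{0,1\}$. Hence all zeros of $\sum_i\hat S_{M,i}$ lie in $(-\infty,0]$.

For the second polynomial, set $z=y$ and $\zeta=tY$. Again $X=x+\zeta Y$ and $Y=y+\zeta X$. The same argument, with $Y^k$ in place of $X^k$, shows that $S_M(x,y,y)$ is Hurwitz. Setting $y=1$ finishes the proof. ∎

### Proof of Theorem 3

**Lemma 11.** Let $G(y,z)$ be Hurwitz of degree $d\ge1$, and let $a\ge0$ and $k\ge1$. The coefficient of each power of $x$ in $D_k(x^aG)$ is Hurwitz or zero.

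*Proof.* Put $\zeta=tX$. Then $Y=y+\zeta Z$ and $Z=z+\zeta Y$. So $Y$, $Z$ and $s=tXYZ=\zeta YZ$ are functions of $\zeta,y,z$ alone, and $X=\lambda(x,s)$ as in Section 5. With $A=a+k$, Lagrange inversion gives
$$D_k(x^aG)=\frac1k[\zeta^{k-1}]\Bigl(\frac aA\,\partial_\zeta(X^A)\,G(Y,Z)+X^A\,\partial_\zeta G(Y,Z)\Bigr).$$

By homogeneity, $\lambda(x,s)^A=\sum_{\alpha\ge0}b_\alpha x^{A-2\alpha}s^\alpha$ for some constants $b_\alpha$. Hence the coefficient of $x^{A-2\alpha}$ is
$$\frac{b_\alpha}k[\zeta^{k-1}]\;s^\alpha G(Y,Z)\Bigl(\frac aA\,\partial_\zeta\log s^\alpha+\partial_\zeta\log G(Y,Z)\Bigr).$$

Let $\operatorname{Re}(y\bar z)>0$, and apply (13) to the linear factors of $(YZ)^\alpha G(Y,Z)$. The coefficient becomes
$$\frac{b_\alpha}k\,(yz)^\alpha G(y,z)\,[\zeta^{k-1-\alpha}]\Psi .$$
Here $\Psi$ is as in Lemma 10, with

- $\kappa_0=\alpha a/A$;
- $\kappa_l=a/A$ for the $2\alpha$ factors of $(YZ)^\alpha$;
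- $\kappa_l=1$ for the $d$ factors of $G$.

We have $\sum_{l\ge1}\kappa_l-\kappa_0=\alpha a/A+d>0$, so Lemma 10 applies. Its criterion for nonvanishing does not depend on $(y,z)$. Thus the coefficient vanishes either everywhere or nowhere on $\operatorname{Re}(y\bar z)>0$. ∎

Now let $F_j(x,y,z)$ enumerate the trees on $\{1^{k_1},\dots,j^{k_j}\}$ that satisfy the prescribed conditions with index at most $j$, and let $F_0=x$. By the proof of Lemma 6, $F_j=D_{k_j}F_{j-1}$ if $j\notin I$. If $j\in I$, then $F_j$ is the part of $D_{k_j}F_{j-1}$ with the prescribed power of $x$.

We claim that each $F_j$ is square-stable or zero.

- If $j=1$ or $k_j=1$, this follows from Section 5 and (S1).
- Otherwise $j-1,j\in I$, and we may assume $F_{j-1}\ne0$. Then $F_{j-1}=x^aG(y,z)$, and $G$ is Hurwitz by (2). Its degree is positive, because a child of the root contributes to $\mathrm{oe}$ or to $\mathrm{odd}$. Lemma 11 and (2) give the claim for $F_j$.

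Since $n\in I$, applying (2) to $F_n$ proves the theorem. ∎

## 7. What remains open

For general $M$, Theorem 3 writes $\hat S_{M,i}$ as a sum of real-rooted polynomials, and Theorem 2 shows that the further sum over $i$ is real-rooted. Neither implies the conjecture.

The proof of Theorem 4 does not carry over directly when the Jacobian is removed. For example, $2D_2$ is the coefficient of $w\tau$ in the product of three copies, one in each variable, of the operator
$$x^2+\tau x\partial+w(x\partial+2)+w\tau\partial^2 .$$
At $w=1$ and $\tau=-5$, this operator sends $H_{2,3}1=x^2+6$ to $x^4+2$. So Theorem 5 fails for it. Theorems 1 and 4 nevertheless suggest that $\hat S_M(p,q,r)$ is stable for every $M$.
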